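\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MF}{\mathrm{MaxFlow}}
\newcommand{\MCF}{\mathrm{MinCostFlow}}
\newcommand{\vol}{\mathrm{vol}}

\title{Steiner Cactus in Logarithmic Max-flow\\ via Terminal Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Steiner cactus} stores, in $O(k)$ space, every way in which a minimum Steiner cut can divide a set of $k$ terminals. He, Huang and Saranurak [SODA'24] gave a Monte Carlo algorithm that builds it with $O(\log^4 n)$ max-flows, in graphs and in hypergraphs.

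We build the Steiner cactus of a weighted graph with $O(\log k)$ max-flows in expectation, and the output is always correct. This is the cost of a single call to the Isolating Cut Lemma, and it improves the known bounds even for finding one Steiner mincut. The algorithm becomes deterministic if its $O(\log k)$ flow computations may be min-cost flows. For hypergraphs of rank $r$ we use $O(\log k\cdot\log\min\{r,k\})$ max-flows in expectation, and this result extends to element connectivity.

The main tool is a \emph{terminal ladder}: a nested sequence of terminal sets, each obtained from the previous one by $O(1)$ flows, that bounds the number of terminals inside every cheap cut.
\end{abstract}

\section{Introduction}

Let $G$ be a weighted undirected graph with $n$ vertices and $m$ edges, and let $\T$ be a set of $k\ge2$ terminals. A \emph{$\T$-Steiner mincut} is a cheapest cut with terminals on both sides. These cuts may divide $\T$ in $\binom k2$ different ways. Yet these bipartitions are exactly those given by the mincuts of one cactus graph of size $O(k)$, called a \emph{Steiner cactus}. This was proved by Dinitz, Karzanov and Lomonosov~\cite{DKL76} when every vertex is a terminal, and by Dinitz and Vainshtein~\cite{DV94} in general. Hypergraphs have a similar representation, the \emph{hypercactus}~\cite{Che99,FJ99}. See~\cite{HHS24} for their uses in connectivity augmentation and incremental algorithms.

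\paragraph{Fast Algorithms.}
When every vertex of a graph is a terminal, Karger and Panigrahi~\cite{KP09} construct the cactus in near-linear time, and a recent preprint~\cite{Lin26} announces deterministic linear time. With general terminals, computing the mincut value already contains the $s$-$t$ mincut problem, so algorithms are measured by their number of max-flows. Dinitz and Vainshtein used $\Theta(k)$ of them. The best bound we know is due to He, Huang and Saranurak~\cite{HHS24}. Their algorithm is Monte Carlo, costs $O(\log^4n)$ max-flows on graphs with $O(m+n\log k)$ edges, and extends to hypergraphs.

For finding a \emph{single} Steiner mincut, the sampling algorithm of Li and Panigrahi~\cite{LP20} (see~\cite{CQ21} for hypergraphs) costs $O(\log^2k)$ max-flows for constant success probability, and another factor $\log n$ for high probability. Deterministic reductions to polylogarithmically many max-flows are known for one Steiner mincut~\cite{DL24} and for the Gomory--Hu tree~\cite{PY26}. Max-flow itself takes almost-linear time~\cite{CKL22,BCP23}, and near-linear time has been announced~\cite{Flow26}. The remaining gap between the Steiner cactus and a single flow is therefore the overhead of the reduction.

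\subsection{Our Results}

We reduce this overhead to one logarithm. Write $\MF(x)$ and $\MCF(x)$ for the time to solve the respective problem on a directed network of size $x$. Each algorithm below also outputs the Steiner mincut value.

\begin{theorem}\label{thm:graph}
There is a Las Vegas algorithm that computes a $\T$-Steiner cactus of a weighted graph in expected time $O(\log k)\cdot\MF(O(m))$. For every $\varepsilon\in(0,1)$, its running time is $O(\log(k/\varepsilon))\cdot\MF(O(m))$ with probability at least $1-\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:hyper}
There is a Las Vegas algorithm that computes a $\T$-Steiner hypercactus of a weighted hypergraph of size $p=\sum_e|e|$ and rank $r=\max_e|e|$ in expected time $O(\log k\cdot\log\min\{r,k\})\cdot\MF(O(p))$.
\end{theorem}

This is $O(\log k)$ max-flows for bounded rank and $O(\log^2k)$ for every rank. Randomness can be traded for min-cost flows, which are solved by the same deterministic almost-linear time algorithm as max-flows~\cite{BCP23}.

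\begin{theorem}\label{thm:det}
There is a deterministic algorithm that computes a $\T$-Steiner cactus of a weighted graph in time $O(\log k)\cdot\bigl(\MCF(O(m))+m\log m\bigr)$. All costs are integers of absolute value at most $k$. The same bound holds for the Steiner hypercactus of a hypergraph of bounded rank.
\end{theorem}

He, Huang and Saranurak also asked for a fast construction for \emph{element connectivity}, where a cut consists of edges and non-terminal vertices. An elementary reduction (Appendix~\ref{app:element}) turns this into a hypergraph problem.

\begin{corollary}\label{cor:element}
A hypercactus of all terminal bipartitions separated by minimum element cuts can be computed in expected time $O(\log^2k)\cdot\MF(O(m))$.
\end{corollary}

\subsection{Techniques}

\paragraph{The Barrier: Starting Over at Every Scale.}
A mincut with about $2^i$ terminals on one side is found by sampling terminals at rate $2^{-i}$ and computing isolating cuts. There are $\log k$ rates, and each costs $\log k$ max-flows. To go below $\log^2k$, the cuts computed at one scale must be reused at the next.

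\paragraph{One Partition for All Scales.}
We maintain disjoint vertex sets, called \emph{cells}, and never merge them. To refine a cell, we attach a source of bounded capacity to some of its terminals, make the outside of the cell a sink, and take the \emph{maximal} minimum cut. This never divides the terminal set of a Steiner mincut lying in the cell. The difficulty is to make the refinement balanced.

\paragraph{Our New Tool: Terminal Ladders.}
We first thin out the terminals, $\T=\T_0\supseteq\T_1\supseteq\cdots$, so that a cheap cut with few terminals of $\T_{i+1}$ has few terminals of $\T_i$. We then process these sets from the sparsest to the densest. A cell cut out by a small batch of sources is cheap, so the ladder bounds its number of terminals at \emph{all} later levels. As a result each vertex takes part in $O(\log k)$ flows in total.

\paragraph{Earlier Ideas.}
Turning processed terminals into sinks is the method of Hao and Orlin~\cite{HO94}, and cacti were built from such sequences of flows in~\cite{KT86,Fle99}. Kolmogorov~\cite{Kol22} recurses on both sides of the mincut between a batch and the root, and exploits the symmetry of a random order, with a polynomial overhead. Quanrud~\cite{Qua25} caps the terminals of a batch and discards the saturated ones to approximate directed connectivity. Terminal sets are thinned by expander-like decompositions in~\cite{LP20,DL24,PY26}, at a polylogarithmic cost per level. From~\cite{HHS24} we take the use of maximal cuts and, for hypergraphs, the Pairwise Intersection Only Lemma. Our final assembly follows the pattern of the modular decomposition algorithm in~\cite{EGMS94}.

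\section{Preliminaries}

Throughout, $G=(V,E,w)$ is a connected hypergraph with positive weights and edges of size at least two. A graph is a hypergraph of rank two. For $X\subseteq V$, let $\partial X$ be the set of edges meeting both $X$ and $V\setminus X$, and let $\C(X)=w(\partial X)$. For all $X,Y\subseteq V$ we have submodularity and posi-modularity:
\[
\C(X)+\C(Y)\ge\C(X\cap Y)+\C(X\cup Y),\qquad
\C(X)+\C(Y)\ge\C(X\setminus Y)+\C(Y\setminus X).
\]
Let $\vol(X)=\sum_e|e\cap X|$. The hypergraph $G[X]$ keeps only the edges contained in $X$, and the \emph{components of $X$} are its connected components. Every component $C$ of $X$ satisfies $\partial C\subseteq\partial X$. We write $\lambda$ for the Steiner mincut value, and \emph{mincut} for a set $X$ with $\C(X)=\lambda$ and $\emptyset\ne X\cap\T\ne\T$.

\begin{definition}[Steiner Hypercactus]
A \emph{$\T$-Steiner hypercactus} consists of a connected hypergraph $H$ and a map $\phi:\T\to V(H)$. The hypergraph $H$ is glued together at single vertices, in a tree-like way, from (hyper)edges of weight $\lambda$ and cycles of ordinary edges of weight $\lambda/2$. The sets $\phi^{-1}(Y)$, where $Y$ is a side of a global minimum cut of $H$, must be exactly the terminal sets of the mincuts of $G$. If $H$ is a graph, this is a \emph{Steiner cactus}.
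\end{definition}

\paragraph{Flows.}
As in~\cite{HHS24}, flow running times are assumed to be at least linear, non-decreasing and superadditive. Hence instances of size $O(p)$ each and of total size $O(cp)$, with $c\ge1$, cost $O(c)\cdot\MF(O(p))$. If the weights are polynomially bounded integers, so are our capacities. The next fact is Lawler's network~\cite{Law73}, with $V\setminus W$ contracted to the sink, combined with the residual description of all minimum cuts~\cite{PQ80}.

\begin{fact}\label{fact:flow}
Let $W\subsetneq V$. Each of the following takes one max-flow of size $O(\vol(W))$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Given $I\subseteq W$ and $\Lambda>0$, find the largest minimizer of $\C(X)+\Lambda|I\setminus X|$ over $X\subseteq W$. It contains every other minimizer.
\item Suppose that $W$ minimizes $\C(X)$ over $t\in X\subseteq W$. Find a digraph of size $O(\vol(W))$ such that, for every $b\in W$, the smallest minimizer containing $b$ consists of the vertices of $W$ reachable from $\{t,b\}$.
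\end{enumerate}
\end{fact}

\paragraph{Weakly Partitive Families.}
Two sets \emph{overlap} if they intersect and neither contains the other. We use the following classical theorem. It is usually stated with the ground set as a member, and our version follows by applying it inside each maximal member.

\begin{theorem}[\cite{CHM81,MR84}]\label{thm:partitive}
Let $\mathcal P$ be a family of nonempty subsets of a finite set. Suppose that it contains all singletons, and contains $A\cap B$, $A\cup B$ and $A\setminus B$ whenever $A,B\in\mathcal P$ overlap. The members that overlap no member form a forest under inclusion. Its internal nodes can be labeled \emph{prime}, \emph{linear} or \emph{complete}, and the children of linear nodes can be ordered, so that $\mathcal P$ consists exactly of the nodes, the unions of consecutive children of a linear node, and the nonempty unions of children of a complete node.
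\end{theorem}

We label every node with two children prime, so linear and complete nodes have at least three children.

\section{Terminal Ladders}\label{sec:ladder}

\begin{definition}[Ladder]
Let $\rho\ge2$ and $\Lambda\ge\lambda$. A \emph{$(\rho,\Lambda)$-ladder} of height $h$ is a sequence $\T=\T_0\supseteq\dots\supseteq\T_h$ with $|\T_h|=1$ such that
\begin{equation}\label{eq:ladder}
|X\cap\T_i|\le\rho\left(|X\cap\T_{i+1}|+\frac{\C(X)}{\Lambda}\right)
\qquad\text{for all $X\subseteq V$ and $0\le i<h$.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ladder}
In a graph, a number $\Lambda\ge\lambda$ and a $(65,\Lambda)$-ladder of height $O(\log k)$ can be computed by a Las Vegas algorithm within the time bounds of Theorem~\ref{thm:graph}, and deterministically within the time bound of Theorem~\ref{thm:det}.
\end{theorem}

In this section $G$ is a graph. Let $R\subseteq\T$ be the current level, with $|R|\ge2$. For $t\in R$, let $\mu(t)=\min\{\C(X):X\cap R=\{t\}\}$ be its isolating cut value. Note that $\mu(t)\ge\lambda$.

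\paragraph{Key Insight.}
One large flow between two parts of $R$ certifies the next level for all sets $X$ at once. Given $\mu>0$, obtain $G^+$ from $G$ by joining each $t\in R$ to a new vertex $t^+$ with an edge of weight $\mu$. For a partition $(A,B)$ of $R$, let $g(A,B)$ be the max-flow value from $A^+$ to $B^+$ in $G^+$. Call $(\mu,A,B)$ \emph{good} if
\[
\mu\ge\lambda\qquad\text{and}\qquad g(A,B)\ge\mu|R|/32 .
\]

\begin{lemma}\label{lem:step}
Given a good triple, one max-flow finds $R'\subseteq R$ with $|R'|\le\frac{63}{64}|R|$ such that $|X\cap R|\le65\,(|X\cap R'|+\C(X)/\mu)$ for all $X\subseteq V$.
\end{lemma}

\begin{proof}
Take a maximum flow in which no flow enters $A^+$ or leaves $B^+$. Let $D$ be the set of $t\in A$ such that $t^+$ sends at least $\mu/64$, and let $R'=R\setminus D$. Since $g(A,B)\le\mu|D|+\mu|R|/64$, we have $|D|\ge|R|/64$. The flow entering $X$ from $A^+$ must leave through $\partial X$ or to $B^+$. Hence
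\[
\tfrac{\mu}{64}|X\cap D|\le\C(X)+\mu|X\cap B|\le \C(X)+\mu|X\cap R'|.
\]
Multiply by $64/\mu$ and add $|X\cap R'|$.
\end{proof}

\begin{fact}\label{fact:pendant}
If $\mu(t)\ge\mu$, then every vertex set $Y$ of $G^+$ with $Y\cap R^+=\{t^+\}$ has cut value at least $\mu$.
\end{fact}

\begin{proof}
Either $Y$ cuts one of the new edges, or $Y\cap R=\{t\}$.
\end{proof}

The next proof uses the ball-growing argument for the multiway cut relaxation (see~\cite{GVY04}).

\begin{lemma}\label{lem:random}
Choose $t_0\in R$ uniformly and set $\mu=\mu(t_0)$. Independently, choose a uniformly random partition $(A,B)$ of $R$. Then $(\mu,A,B)$ is good with probability at least $1/32$.
\end{lemma}

\begin{proof}
We always have $\mu\ge\lambda$. With probability at least $1/2$, at least $|R|/2$ terminals $t\in R$ satisfy $\mu(t)\ge\mu$. Fix such a choice of $t_0$.

For each partition fix a minimum cut of $G^+$ that contains $A^+$ and avoids $B^+$ (a trivial one if $A$ or $B$ is empty). Let $d(u,v)$ be the probability that this cut separates $u$ and $v$. Then $d$ is a pseudometric, any two vertices of $R^+$ are at distance $1/2$, and $\mathbb E[g]=\sum_{uv\in E(G^+)}w(uv)\,d(u,v)$.

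Consider the balls $\{u:d(t^+,u)\le x\}$ with $0\le x<1/4$. Balls with different centers are disjoint. An edge $uv$ is therefore cut by balls of at most two centers, and for each center the relevant radii form an interval of length at most $d(u,v)$. By Fact~\ref{fact:pendant}, every ball around $t^+$ has cut value at least $\mu$ if $\mu(t)\ge\mu$. Integrating over $x$ and summing over these terminals gives
\[
2\,\mathbb E[g]\ge\frac{|R|}2\cdot\frac\mu4 .
\]
So $\mathbb E[g]\ge\mu|R|/16$. Since always $g\le\mu|R|/2$, we get $g\ge\mu|R|/32$ with probability at least $1/16$.
\end{proof}

The deterministic counterpart is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:det}
A good triple can be found deterministically in time $O(\MCF(O(m))+m\log m)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Start with $R=\T$. While $|R|\ge2$, find a good triple and replace $R$ by the set $R'$ of Lemma~\ref{lem:step}. Taking $X=V$ in that lemma shows that $R'\ne\emptyset$. So we reach a singleton after $O(\log k)$ steps. Let $\Lambda$ be the least $\mu$ among the good triples used. Then $\Lambda\ge\lambda$ and~\eqref{eq:ladder} holds with $\rho=65$.

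Lemma~\ref{lem:det} gives the deterministic bound. A trial of Lemma~\ref{lem:random} takes two max-flows, one for $\mu$ and one for $g(A,B)$, and we see whether it succeeded. Each trial succeeds with probability at least $1/32$ given the past. Hence the number of trials is $O(\log k)$ in expectation and, by a Chernoff bound, $O(\log(k/\varepsilon))$ with probability at least $1-\varepsilon$.
\end{proof}

\section{Steiner Cactus Construction}\label{sec:cactus}

This section turns a ladder into a cactus. The argument applies to hypergraphs without change, so we state it for them.

\begin{theorem}\label{thm:fromladder}
Given a $(\rho,\Lambda)$-ladder of height $h$, the value $\lambda$ and a $\T$-Steiner hypercactus can be computed deterministically in time $O(h\rho^2)\cdot\MF(O(p))$. If $G$ is a graph, the output is a cactus.
\end{theorem}

Together with Theorem~\ref{thm:ladder}, this proves Theorem~\ref{thm:graph} and the graph case of Theorem~\ref{thm:det}.

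\subsection{A Divide and Conquer Framework via Disjoint Cells}

Fix a root $s\in\T$ and a number $\Lambda\ge\lambda$. For $W\subseteq V\setminus\{s\}$ define
\[
\F(W)=\{X\cap\T:\ X\subseteq W\text{ is a mincut}\}.
\]
Our goal is to represent $\F(V\setminus\{s\})$. We will repeatedly use that every subset of $V\setminus\{s\}$ containing a terminal has cut value at least $\lambda$.

The algorithm maintains disjoint \emph{cells}, starting with the single cell $V\setminus\{s\}$. It has three operations.
\begin{itemize}
\item $\textsc{Split}(W,I)$, for $I\subseteq W\cap\T$. Let $S$ be the largest minimizer of $\psi(X)=\C(X)+\Lambda|I\setminus X|$ over $X\subseteq W$. Replace $W$ by $S$ and $W\setminus(S\cup I)$.
\item $\textsc{Separate}(W)$. Replace $W$ by its components.
\item $\textsc{Pivot}(W,t)$, for a terminal $t$ such that $W$ minimizes $\C(X)$ over $t\in X\subseteq W$. Replace $W$ by $W\setminus\{t\}$.
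\end{itemize}
The \emph{cost} of an operation is $\vol(W)$.

\begin{lemma}[Splitting Loses Nothing]\label{lem:split}
In $\textsc{Split}(W,I)$ we have $\C(S)\le\Lambda|I|$ and $\F(W)=\F(S)\cup\F(W\setminus(S\cup I))$.
\end{lemma}

\begin{proof}
First, $\C(S)\le\psi(S)\le\psi(\emptyset)=\Lambda|I|$. Now let $X\subseteq W$ be a mincut.

If $X\cap S$ contains a terminal, then $\C(X\cap S)\ge\lambda=\C(X)$, so $\C(S\cup X)\le\C(S)$ by submodularity. Thus $\psi(S\cup X)\le\psi(S)$, and $X\subseteq S$ by maximality.

Suppose that $X\cap S$ contains no terminal. If $X$ contained a terminal of $I\setminus S$, we would have $\psi(S\cup X)\le\psi(S)+\lambda-\Lambda\le\psi(S)$, contradicting maximality. So $X$ avoids $I$. Then $\psi(S\setminus X)\ge\psi(S)$ says that $\C(S\setminus X)\ge\C(S)$, and posi-modularity gives $\C(X\setminus S)\le\lambda$. Hence $X\setminus S$ is a mincut in $W\setminus(S\cup I)$ with the same terminals as $X$.

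The reverse inclusion is trivial.
\end{proof}

Call components of $W$ \emph{twins} if they are mincuts with the same set of boundary edges.

\begin{lemma}\label{lem:separate}
The family $\F(W)$ consists of the families $\F(C)$ over the components $C$ of $W$, together with the terminal sets of all unions of two or more twins.
\end{lemma}

\begin{proof}
The boundary of a union of twins lies in their common boundary, so the union is a mincut. Conversely, let $X\subseteq W$ be a mincut, and let $C$ be a component of $W$ in which $X$ has a terminal. Since $X\cap C$ is a union of components of $X$, we have $\partial(X\cap C)\subseteq\partial X$. As $\C(X\cap C)\ge\lambda$, the two boundaries are equal.

If there is only one such $C$, then $X\cap\T\in\F(C)$. Otherwise every edge of $\partial X$ meets two components of $W$, and so is not contained in $W$. Then no edge of $G[C]$ is cut by $X\cap C$, which forces $X\cap C=C$. So all these components are twins.
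\end{proof}

In $\textsc{Pivot}(W,t)$, the family $\F(W\setminus\{t\})$ consists of the members of $\F(W)$ that avoid $t$. If $\C(W)>\lambda$, these are all the members.

\subsection{Scheduling the Operations with a Ladder}\label{sec:sweep}

Let $\T_h=\{s\}$, let $\sigma=\rho+1$, and let $q$ be the least power of two with $q\ge2\sigma^2$. The \emph{dyadic intervals} of $\{1,\dots,2^j\}$ are the nodes of the binary tree obtained by repeated halving. Preorder visits an interval, then its left half recursively, then its right half recursively.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Main loop.} For $i=h-1,\dots,0$: while some cell $W$ meets $\T_i$, run $\textsc{Sweep}(W,W\cap\T_i)$.

\medskip
$\textsc{Sweep}(W,R)$. A cell is \emph{live} if it lies in $W$ and has not been frozen in this sweep.
\begin{enumerate}[itemsep=1pt]
\item Let $a=|R|$, and let $q'$ be the least power of two with $q'\ge\min\{a,q\}$. Partition $R$ into groups $I_1,\dots,I_{q'}$ of size at most $\lceil a/q'\rceil$, some possibly empty. Write $I_J=\bigcup_{j\in J}I_j$.
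\item For each dyadic interval $J\subseteq\{1,\dots,q'\}$ in preorder:
\begin{enumerate}[itemsep=1pt]
\item For each currently live cell $U$ meeting $I_J$, run $\textsc{Split}(U,U\cap I_J)$ once, and run \textsc{Separate} on the resulting set $S$.
\item If $|J|=1$, consider each live cell $C$ that now meets $I_J$. If $a>q$, freeze $C$. Otherwise $I_J=\{t\}$, and we run $\textsc{Pivot}(C,t)$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

After step 2(a), every live cell $C$ meeting $I_J$ is a component of one of the sets $S$, so $\C(C)\le\C(S)$. This has two consequences. First, pivots are legal, because $t\in X\subseteq C$ implies $\C(X)=\psi(X)\ge\psi(S)=\C(S)\ge\C(C)$. Second, by Lemma~\ref{lem:split}, every frozen cell satisfies
\begin{equation}\label{eq:frozen}
\C(C)\le\Lambda\lceil a/q\rceil\le2\Lambda a/q.
\end{equation}

Once $J=\{j\}$ has been visited, no live cell meets $I_j$. So at the end of the sweep only frozen cells meet $R$. Note also that no cell meets $\T_{i+1}$ during level $i$ of the main loop.

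The next lemma is the reason that the scales share their work.

\begin{lemma}[Amortization]\label{lem:amortize}
Every vertex belongs to the set $W$ of at most $2h+1$ sweeps. In particular the main loop terminates, and then no cell contains a terminal.
\end{lemma}

\begin{proof}
Give a sweep at level $i$ with $a$ terminals the potential $a\sigma^i$. Taking $X=V$ in~\eqref{eq:ladder} gives $|\T_i|\le\rho^{h-i}$, so every potential lies in $[1,\sigma^h]$.

Let $C$ be frozen in such a sweep, and put $b=\C(C)/\Lambda$ and $n_j=|C\cap\T_j|$. Then $n_{i+1}=0$, and $b\le a/\sigma^2$ by~\eqref{eq:frozen}. Inequality~\eqref{eq:ladder} gives $n_j+b\le\sigma(n_{j+1}+b)$. Therefore
\[
n_j\sigma^j\le\sigma^{i+1}b\le a\sigma^{i-1}\qquad\text{for all }j\le i.
\]
Cells only shrink, so every later sweep that involves a vertex of $C$ is run on a subset of $C$. Its potential is thus smaller by a factor of at least $\sigma$. Hence a vertex ends up in a frozen cell in at most $h+1$ sweeps.

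After any other sweep at level $i$ involving it, the vertex lies in no cell or in a cell disjoint from $\T_i$. This happens at most once per level.
\end{proof}

A sweep applies $O(q)$ operations to each vertex of $W$. The total cost of all operations is therefore $O(hqp)=O(h\rho^2p)$. Forming the groups and locating the cells that meet each $I_J$ takes another $O(a\log q)$ time per sweep, or $O(hp\log q)$ in total.

\subsection{Returning a Correct Cactus}\label{sec:assemble}

\begin{lemma}\label{lem:assemble}
Suppose that a sequence of operations of total cost $O(cp)$, with $c\ge1$, leaves no terminal in any cell. Then $\lambda$ and a $\T$-Steiner hypercactus can be computed in time $O(c)\cdot\MF(O(p))$. If $G$ is a graph, the output is a cactus.
\end{lemma}

By Fact~\ref{fact:flow}(a), the operations themselves can be executed within the same bound. So this lemma completes the proof of Theorem~\ref{thm:fromladder}. We prove it in the rest of this subsection.

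\paragraph{The Value.}
We claim that $\lambda$ is the least $\C(W)$ over all operations $\textsc{Pivot}(W,t)$. Each of these values is at least $\lambda$. If all were larger, every operation would preserve the existence of a cell $W$ with $\F(W)\neq\emptyset$, by Lemmas~\ref{lem:split} and~\ref{lem:separate}. Such a cell exists at the start but not at the end.

\paragraph{Forests.}
Let $X,Y\subseteq W$ be mincuts whose terminal sets overlap. Each of $X\cap Y$, $X\cup Y$, $X\setminus Y$ and $Y\setminus X$ contains a terminal and lies in $W$. By submodularity and posi-modularity, all four are mincuts. So Theorem~\ref{thm:partitive} applies to $\F(W)$ together with the singletons of $W\cap\T$. We call the result the \emph{forest of $W$}, and we \emph{mark} the leaves that belong to $\F(W)$. The forest has $O(|W\cap\T|)$ nodes and determines $\F(W)$.

The final cells have empty forests. We undo the operations in reverse order, and compute the forest of each cell $W$ in $O(\vol(W))$ time plus at most one max-flow of that size.

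\paragraph{Undoing Split and Separate.}
For \textsc{Split}, take the union of the two forests and add an unmarked isolated leaf for each terminal of $I\setminus S$. This is correct by Lemma~\ref{lem:split}.

For \textsc{Separate}, group the components by their boundaries in linear time, refining a partition of the components by one boundary edge at a time. The forest of a twin is a single tree. For each class of at least two twins, put their trees under a new root, which is complete (or prime, if there are only two). This is correct by Lemma~\ref{lem:separate}.

\paragraph{Undoing Pivot.}
Consider $\textsc{Pivot}(W,t)$. If $\C(W)>\lambda$, add $t$ as an unmarked isolated leaf. Otherwise $W\cap\T\in\F(W)$, so the forest of $W$ is one tree. We first describe this tree and then show how to find it.

Let $\{t\}=N_0\subset N_1\subset\dots\subset N_z=W\cap\T$ be the path from $t$ to the root. Call $N_j\setminus N_{j-1}$ a \emph{layer}, and call the children of $N_j$ other than $N_{j-1}$ its \emph{side children}. We have two kinds of information.
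\begin{itemize}
\item The roots of the forest of $W\setminus\{t\}$, which we call \emph{blocks}. They are the maximal sets avoiding $t$ among the singletons and the members of $\F(W)$.
\item The preorder on $(W\cap\T)\setminus\{t\}$ in which $a\preceq b$ if every member of $\F(W)$ containing $t$ and $b$ contains $a$. We call its equivalence classes \emph{classes}.
\end{itemize}
By Theorem~\ref{thm:partitive}, each block lies within one layer, and each layer is strictly below all later layers in the preorder. Within the layer of $N_j$, the same theorem gives the following.
\begin{description}[itemsep=0pt]
\item[Prime.] The layer is one class. The blocks are the side children.
\item[Linear.] The classes are the side children. Those on each side of $N_{j-1}$ form a chain that increases outwards, and the two chains are mutually incomparable. The union of each nonempty chain is a block.
\item[Complete.] The classes are the side children, and they are pairwise incomparable. The layer is one block.
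\end{description}

To compute the classes, take the digraph of Fact~\ref{fact:flow}(b) and add an arc from every terminal of $W$ to $t$. Now $a\preceq b$ if and only if $b$ reaches $a$. A topological order of the strong components lists the classes in a linear extension of $\preceq$, in which the layers appear one after another. For each two consecutive classes, test whether they are comparable by a search restricted to the strong components between them in this order. Each strong component is searched at most twice, so this takes linear time.

Join two classes if they meet a common block, or if they are consecutive and incomparable. Neither rule joins different layers. The first rule connects every layer except a linear one with two blocks. In that layer, some two consecutive classes lie in different blocks, and the second rule joins them. So the connected groups of classes are exactly the layers.

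We can now read off each $N_j$. If its layer has one class, it is prime. If the layer has several classes and one block, then $N_j$ is linear when the first two classes are comparable, and complete otherwise. If the layer has several classes and two blocks, $N_j$ is linear. The side children are given by the list above. For a linear node, their order on each side is that of the linear extension.

It remains to attach the subtree of each side child $K$, which depends only on the members of $\F(W)$ inside $K$. If $K$ is a block, reuse its tree. Otherwise $K$ lies in a block $B$ that is a union of several side children. Among the members inside $B$, these side children overlap nothing, whereas a member that is a union of at least two but not all of them overlaps another such member. So they are precisely the children of $B$ in the forest of $W\setminus\{t\}$. We delete the node $B$ and reuse their subtrees. Finally, all old marks remain valid, and $t$ is marked if and only if it reaches no other terminal of $W$.

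\paragraph{From the Forest to the Cactus.}
Take the forest of $V\setminus\{s\}$, and add an artificial prime node $o$ above its roots. Every child of a linear or complete node belongs to $\F(V\setminus\{s\})$, because it is the intersection or difference of two overlapping members that are unions of two children. Hence every unmarked leaf has a prime parent.

The vertices of $H$ are the nodes other than unmarked leaves. Map $s$ to $o$, and map every other terminal to its leaf if that is marked, and to the parent of its leaf otherwise. Add edges as follows.
\begin{itemize}[itemsep=0pt]
\item Join a prime node to each of its children in $H$ by an edge of weight $\lambda$.
\item Join a linear node and its children, in order, into a cycle with edges of weight $\lambda/2$.
\item Put a complete node and its children into one hyperedge of weight $\lambda$.
\end{itemize}
A minimum cut of $H$ cuts one edge or hyperedge of weight $\lambda$, or two edges of one cycle. The terminals on its side away from $o$ form a node, a nonempty union of children of a complete node, or a union of consecutive children of a linear node. The sets that arise are exactly the members of $\F(V\setminus\{s\})$. Thus $H$ is a Steiner hypercactus, and its size is $O(k)$.

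\paragraph{Graphs Have No Complete Nodes.}
Suppose that $G$ is a graph and $K_1,K_2,K_3$ are children of a complete node. Take mincuts $X_1,X_2,X_3$ with terminal sets $K_2\cup K_3$, $K_1\cup K_3$ and $K_1\cup K_2$. Label each vertex by its membership vector in $\{0,1\}^3$. The four labels of even weight define disjoint sets $Y_0,\dots,Y_3$. They contain $s$, $K_1$, $K_2$ and $K_3$ respectively, so each has cut value at least $\lambda$. Distinct even labels differ in two coordinates. Hence every edge is cut by at least as many sets $X_i$ as sets $Y_j$. This gives $3\lambda\ge4\lambda$, a contradiction. So $H$ is a cactus, and Lemma~\ref{lem:assemble} is proved.\qed

\section{Steiner Hypercactus Construction}\label{sec:hyper}

In a hypergraph our ladders have $\rho=r^{O(1)}$, so the factor $\rho^2$ in Theorem~\ref{thm:fromladder} is too large. We make one change to the algorithm: \emph{in step 1 of each sweep, the $q'$ groups are put in a uniformly random order}. Correctness and Lemma~\ref{lem:amortize} are unaffected.

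\begin{lemma}\label{lem:sweep}
With a random order of the groups, the expected total cost of the operations in $\textsc{Sweep}(W,R)$ is $O(\log^2q)\cdot\vol(W)$.
\end{lemma}

The proof uses the hypergraph Pairwise Intersection Only Lemma of He, Huang and Saranurak. We restate it in the form we need and include their short argument.

\begin{lemma}[\cite{HHS24}]\label{lem:pairwise}
Let $Q_1,\dots,Q_j\subseteq W$ be disjoint. For each $x$, let $Z_x$ minimize $\C$ over the subsets of $W$ that contain $Q_x$ and avoid every other $Q_y$. Then any vertex $v$ is connected to $Q_x$ in $G[Z_x]$ for at most two indices $x$.
\end{lemma}

\begin{proof}
Suppose that this happens for $x=1,2,3$. Let $Z'_x$ be $Z_x$ minus the other two sets. It is feasible for $x$, so $\C(Z'_x)\ge\C(Z_x)$. Let $\nu(e)$ count the sets among $Z_1,Z_2,Z_3$ that cut $e$, and define $\nu'(e)$ likewise for $Z'_1,Z'_2,Z'_3$.

If $e$ meets at least two sets $Z'_x$, it is cut by each corresponding $Z_x$. If it meets only one, say $Z'_1$, and is cut by it, then it has a vertex outside $Z_1$ or in $Z_2\cup Z_3$, so $\nu(e)\ge1$. Thus $\nu'(e)\le\nu(e)$ for all $e$, and equality must hold for all $e$.

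The set $Y=Z_1\cap Z_2\cap Z_3$ contains $v$ and avoids $Q_1$. So some edge $e\subseteq Z_1$ meets both $Y$ and $Z_1\setminus Y$. It avoids $Z'_2$ and $Z'_3$. If it meets $Z'_1$, then $\nu(e)=2>\nu'(e)$. If not, then $\nu(e)\ge1>\nu'(e)$. Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Fix $v\in W$. Let $\mathcal E_J$ be the event that, just after step 2(a) for $J$, the vertex $v$ lies in a live cell meeting $I_J$. Except at the root interval, $v$ takes part in step 2(a) only if this event holds for the parent interval. It takes part in step 2(b) for $J$ only if $\mathcal E_J$ holds. So the expected number of operations involving $v$ is $O(1+\sum_J\Pr[\mathcal E_J])$.

Let $J_1,\dots,J_j=J$ be the first $j$ dyadic intervals of some length, and put $Q_x=I_{J_x}$. Let $Z_x$ be the largest minimizer as in Lemma~\ref{lem:pairwise}. It is unique by submodularity.

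Consider a call $\textsc{Split}(U,U\cap Q_j)$ made for $J$, with result $S$. The live cell $U$ avoids $Q_1,\dots,Q_{j-1}$. The sets $S\cap Z_j$ and $S$ contain the same terminals of $Q_j$, so $\psi(S\cap Z_j)\ge\psi(S)$ gives $\C(S\cap Z_j)\ge\C(S)$. By submodularity, $\C(S\cup Z_j)\le\C(Z_j)$. Since $S\cup Z_j$ is feasible for $j$, we get $S\subseteq Z_j$.

Therefore $\mathcal E_J$ implies that $v$ is connected to $Q_j$ in $G[Z_j]$. The distribution of $(Q_1,\dots,Q_j)$ is invariant under permutations, so Lemma~\ref{lem:pairwise} gives $\Pr[\mathcal E_J]\le2/j$. Summing over $j\le q$ and over the $O(\log q)$ lengths proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Suppose first that $r>k$. No ladder is needed. Choose any $s\in\T$, let $\Lambda=w(E)$, and let $q$ be the least power of two with $q\ge k$. The single call $\textsc{Sweep}(V\setminus\{s\},\T\setminus\{s\})$ freezes nothing and leaves no terminal in a cell. Lemmas~\ref{lem:sweep} and~\ref{lem:assemble} give the bound $O(\log^2k)\cdot\MF(O(p))$.

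Now let $r\le k$. Replace each edge $e$ by a path through its vertices whose edges have weight $w(e)$. The resulting graph has at most $p$ edges, and its cut function satisfies $\C\le\C'\le r\,\C$. Theorem~\ref{thm:ladder} gives a $(65,\Lambda)$-ladder $R_0\supseteq\dots\supseteq R_\ell$ of this graph with $\ell=O(\log k)$. We have $\Lambda\ge\lambda$ because $\C'\ge\C$.

Put $d=\lceil\log_2r\rceil$ and $\T_i=R_{\min\{id,\ell\}}$. For any $X$ and $b=\C'(X)/\Lambda$, we have $|X\cap R_j|+b\le66(|X\cap R_{j+1}|+b)$. Applying this at most $d$ times gives
\[
|X\cap\T_i|\le66^d\bigl(|X\cap\T_{i+1}|+b\bigr)\le66^d\,r\left(|X\cap\T_{i+1}|+\frac{\C(X)}\Lambda\right).
\]
So $G$ has a ladder with $\rho=r^{O(1)}$ and height $h=\lceil\ell/d\rceil=O(\log k/\log r)$. By Lemma~\ref{lem:amortize}, the volumes of all sweeps always sum to at most $(2h+1)p$. Each sweep uses fresh randomness, so by Lemma~\ref{lem:sweep} the expected total cost is $O(hp\log^2r)=O(p\log k\log r)$. Lemma~\ref{lem:assemble} finishes the proof.
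\end{proof}

For bounded $r$, build the same ladder deterministically. It has $\rho=O(1)$ and $h=O(\log k)$, so Theorem~\ref{thm:fromladder} gives the hypergraph case of Theorem~\ref{thm:det}.

\section{Conclusion and Open Problems}

All Steiner mincuts of a graph can be represented at the price of one isolating cut computation. The statement one would most like is a deterministic algorithm with $O(\log k)$ max-flows for hypergraphs of every rank. We fall short of it in two ways: our deterministic ladder uses min-cost flows, and unbounded rank costs a factor $\log\min\{r,k\}$ and needs randomness.

We prove no lower bound, but going below $\log k$ would require progress on isolating cuts themselves. Indeed, join a new non-terminal to every terminal by an edge of weight $M>w(E)$. The Steiner mincut value becomes $M$ plus the value of the cheapest isolating cut, and we know no way to compute the latter with $o(\log k)$ max-flows.

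\appendix

\section{Omitted Proof from Section~\ref{sec:ladder}}\label{app:det}

We prove Lemma~\ref{lem:det}. Cutting along minimum cuts and gluing flows across them is the approach of Ibaraki, Karzanov and Nagamochi~\cite{IKN98} to multiflows. We obtain all the cuts from one min-cost flow.

\begin{lemma}\label{lem:chain}
Given a graph and distinct vertices $u_1,\dots,u_\ell$, one min-cost flow and linear time yield a partition $P_1,\dots,P_\ell$ of the vertices with $u_j\in P_j$, and a feasible flow $f$ with the following properties. It is conserved outside $\{u_1,\dots,u_\ell\}$, and it saturates every edge between two parts in the direction of the larger index.
\end{lemma}

\begin{proof}
Give the edges cost zero. Add a vertex $z$ and, for each $j$, an arc $zu_j$ of cost $j$ and an arc $u_jz$ of cost $-j$, both with capacity exceeding the total weight. Let $f$ be the restriction of a min-cost circulation to the graph. Its residual graph has no path from $u_i$ to $u_j$ with $i<j$, since this would close a negative cycle through $z$. For $j<\ell$, let $S_j$ be the set reachable from $u_1,\dots,u_j$ in the residual graph. Let $S_0=\emptyset$, and let $S_\ell$ be the whole vertex set. Every edge leaving $S_j$ is saturated outwards, so we can take $P_j=S_j\setminus S_{j-1}$.
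\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $R=\{t_1,\dots,t_\ell\}$.

\emph{Choosing $\mu$.} Apply Lemma~\ref{lem:chain} to $G$ and $R$. The flow shows that $S_j$ minimizes $\C$ among the sets that meet $R$ in $\{t_1,\dots,t_j\}$. If $X\cap R=\{t_j\}$, then submodularity gives $\C(X\cap S_j)\le\C(X)$, and posi-modularity gives $\C(X\setminus S_{j-1})\le\C(X)$. Applying both in turn shows that $\mu(t_j)$ is attained inside $P_j$. So max-flows of total size $O(m)$ compute all the values $\mu(t_j)$. Let $\mu\ge\lambda$ be the smallest.

\emph{Routing between terminals.} Apply Lemma~\ref{lem:chain} again, now to $G^+$ and $R^+$, and let $P_j$ and $f$ denote the new output. By Fact~\ref{fact:pendant}, there is a flow $f_j$ of value $\mu$ from $t_j^+$ to the outside of $P_j$, contracted to a sink. We compute these flows, with no flow leaving the sinks, by max-flows of total size $O(m)$. Reversing $f$ and the order of the parts if necessary, we may assume that at least $\mu|R|/2$ units of the flows $f_j$ exit towards parts of larger index.

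For each edge $e=uv$ from a part $P_j\ni u$ to a later part, let $a_e\le w(e)$ be the amount that $f_j$ sends into $e$. Decrease $f$ on $e$ by $a_e$, and attach a new sink of value $a_e$ at $u$ and a new source of value $a_e$ at $v$. Give both the label $j$, and give $t_j^+$ the label $j$ as well. Decompose the modified flow into $O(m)$ paths and cycles. Dynamic trees~\cite{ST83} yield the endpoints and amounts of the paths in $O(m\log m)$ time.

Keep the paths that start at new sources. Their total amount is at least $\mu|R|/2$. A new source with label $i$ lies in a part later than $P_i$, the flow never returns to an earlier part, and every sink carries the index of its own part. So each kept path has two different labels $i<j$ at its ends, and we regard it as a demand between $t_i^+$ and $t_j^+$.

These demands can be routed simultaneously with congestion $3$. To see this, extend each path at its start by the portion of $f_i$ that exits through the corresponding edge. If it ends at a new sink, extend it there by the reverse of the corresponding portion of $f_j$, without the last edge. Inside a part $P_j$ this uses $f$ once and $f_j$ at most twice. An edge $e$ between parts carries at most $(w(e)-a_e)+a_e$.

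\emph{Choosing the partition.} The greedy algorithm for maximum cut finds, in linear time, a partition $(A,B)$ of $R$ that separates at least half of the total demand. Hence $g(A,B)\ge\mu|R|/12$, and $(\mu,A,B)$ is good.
\end{proof}

\section{Application to Element Connectivity}\label{app:element}

\begin{proof}[Proof of Corollary~\ref{cor:element}]
The input is a connected graph with positive weights on its edges and non-terminal vertices. Subdivide each edge by a non-terminal of the same weight, so that we need only delete non-terminal vertices.

Build a hypergraph whose vertices are the terminals and those edges of the subdivided graph that join two non-terminals. Each non-terminal $x$ becomes a hyperedge of weight $w(x)$. It consists of the terminals adjacent to $x$ and the edges from $x$ to other non-terminals. Hyperedges of size one are dropped.

Deleting a set of non-terminals disconnects two terminals if and only if deleting the corresponding hyperedges does. So for every $A\subseteq\T$, the cheapest element cut between $A$ and $\T\setminus A$ has weight $\min\{\C(X):X\cap\T=A\}$. The hypergraph has size $O(m)$, and Theorem~\ref{thm:hyper} applies.
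\end{proof}

\end{document}
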